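\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\h}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}

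\title[RWM out of stationarity: the sharp H\"older threshold]{The Sharp H\"older Threshold for the Diffusion Limit of Random Walk Metropolis Out of Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J22; secondary 60F17, 60H10}
\keywords{Markov chain Monte Carlo, Random Walk Metropolis, diffusion limit, distributional drift}

\begin{document}

\begin{abstract}
We study the Random Walk Metropolis algorithm for $N$-dimensional approximations of a measure with density $e^{-\Psi}$ relative to a Gaussian on a Hilbert space. Kuntz, Ottobre and Stuart proved a diffusion limit out of stationarity when $\Psi$ has a bounded second derivative, the covariance has polynomially decaying eigenvalues, and the initial state satisfies moment and nondegeneracy conditions. We prove the limit for every trace class covariance, for all initial states, including those of zero or infinite energy, and for every potential that is H\"older continuous with exponent $\alpha>1/3$, subject to a growth condition. The limit solves an infinite dimensional equation with distributional drift, which we construct. The exponent $1/3$ is sharp: for every finite nonstationary initial energy there is a bounded $1/3$-H\"older potential for which the rescaled chain has no limit. The obstruction is an anomalous drift that vanishes at the stationary energy.
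\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Main Result}
The Random Walk Metropolis (RWM) algorithm uses no derivatives of its target, and this is a main reason for choosing it. Its cost in high dimension is usually analysed through diffusion limits, and out of stationarity these have required a smooth target. In this paper we determine how much regularity is needed.

Let $(\h,\|\cdot\|)$ be a separable Hilbert space with orthonormal basis $(\varphi_j)_{j\ge1}$. Let $\C\varphi_j=\lambda_j^2\varphi_j$, with $\lambda_j>0$ and $\sum\lambda_j^2<\infty$. Write $\h_N=\operatorname{span}(\varphi_1,\dots,\varphi_N)$, and let $\C_N$ be the restriction of $\C$ to $\h_N$. Given $\Psi:\h\to\R$, the target on $\h_N$ has density proportional to $e^{-\Psi}$ relative to $N(0,\C_N)$. For fixed $\ell>0$, the RWM chain $(x_k)$ uses the proposal
\[
x+\sigma\xi,\qquad \xi\sim N(0,\C_N),\qquad \sigma^2=2\ell^2/N .
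\]
Let $x^{(N)}(t)$ be its linear interpolant with time step $1/N$. We call $S^N(x)=N^{-1}\|\C^{-1/2}x\|^2$ the \emph{energy} of $x\in\h_N$. With $\Phi$ the standard normal distribution function, put
\[
D_\ell(S)=2\ell^2e^{\ell^2(S-1)}\Phi\Big(\frac{\ell(1-2S)}{\sqrt{2S}}\Big),\qquad
\Gamma_\ell(S)=D_\ell(S)+2\ell^2\Phi\Big(-\frac{\ell}{\sqrt{2S}}\Big).
\]
These extend continuously to $[0,\infty]$, with $D_\ell(\infty)=0$ and $\Gamma_\ell(\infty)=\ell^2$. Kuntz, Ottobre and Stuart \cite{KOS} proved that $x^{(N)}$ converges weakly to the solution of
\begin{align}
dx&=-D_\ell(S(t))\,[x+\C\nabla\Psi(x)]\,dt+\sqrt{\Gamma_\ell(S(t))}\,dW,\qquad x(0)=x_0,\label{sde}\\
\dot S&=\Gamma_\ell(S)-2S D_\ell(S),\qquad S(0)=S_0,\label{ode}
\end{align}
where $W$ is a Brownian motion with covariance $\C$ and $S_0$ is the limit of the initial energies. They assume that $\Psi$ has a bounded second derivative, that $\lambda_j\asymp j^{-\kappa}$, that $0<S_0<\infty$, and that the coordinates of $x_0$ satisfy weighted moment conditions of all orders. Our result, stated precisely in Theorems \ref{thm1} and \ref{thm2}, is the following.

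\medskip
\noindent\textbf{Main Result.} \emph{Let $\Psi$ be H\"older continuous with exponent $\alpha>1/3$, with the growth allowed by Assumption \ref{ass}. Suppose that the initial states converge to $x_0\in\h$ and their energies to $S_0\in[0,\infty]$. Then \eqref{sde} has a canonical solution, and $x^{(N)}$ converges weakly to it in $C([0,T];\h)$. For every $S_0\notin\{1,\infty\}$ the conclusion fails for some bounded potential with $\alpha=1/3$.}

\begin{remark}\leavevmode
\begin{itemize}
\item Every $x_0\in\h$ is allowed. The energies of its projections converge in $[0,\infty]$ along subsequences, so the result identifies all limit points of $x^{(N)}$. The start $x_0=0$, excluded in \cite{KOS}, is covered.
\item If $S_0=\infty$ we set $S(t)\equiv\infty$. The limit is then $x_0+\ell W$, so the chain does not feel the target during $O(N)$ steps.
\item The class of potentials includes Lipschitz losses and nonconvex penalties such as $\|x\|^{1/2}$. It also includes nowhere differentiable functions of infinitely many coordinates.
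\item Like \cite{KOS}, we work on bounded time intervals. We prove no rate of convergence and no mixing time bound.
\end{itemize}
\end{remark}

\subsection{Relation to the Literature}
Diffusion limits for RWM begin with \cite{RGG}, for product targets in stationarity. The transient phase was treated in \cite{CRR} for Gaussian targets and in \cite{JLM} for smooth product targets. The Hilbert space setting is that of \cite{MPS}, in stationarity. The closest work is \cite{KOS}, where the system \eqref{sde}--\eqref{ode} was found.

For product targets in stationarity, smoothness has been relaxed by mean differentiability \cite{DLMR} and by Dirichlet forms \cite{ZBK}. Rough product targets can change the scaling exponent \cite{VK}; see \cite{PS} for oscillating potentials. In our setting roughness leaves the scaling unchanged. The difficulty is that, out of stationarity, the coordinates on which $\Psi$ mainly depends do not move reversibly. We know of no earlier limit theorem for nondifferentiable $\Psi$ in this regime.

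The drift in \eqref{sde} has regularity $\alpha-1$. In finite dimensions, equations with drift of regularity above $-1/2$ are treated in \cite{FIR}. Regularity above $-2/3$ is treated in \cite{DD,CC}, for drifts supplied with a second order enhancement. Our second order expansion is in that spirit, but our estimates are independent of dimension and use the gradient structure in place of an enhancement. We pass from one step to many by the argument behind the sewing lemma \cite{Gu,Da}. Lemma \ref{lem:reg} is a perturbation argument of Cordes--Nirenberg type. The cubic term that produces the exponent $1/3$ is analogous to the one in Onsager's problem for the Euler equations \cite{CET,DR}.

\subsection{Outline of Paper}
Section \ref{sec:alg} describes the algorithm, Section \ref{sec:pre} gives notation and assumptions, and Section \ref{sec:lim} defines solutions of \eqref{sde}. Section \ref{sec:main} states the theorems and explains the exponent. Section \ref{sec:sew} contains the central estimate. The theorems are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}, and two auxiliary lemmas in the appendices.

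\section{The Algorithm}\label{sec:alg}
Let $|x|=\|\C^{-1/2}x\|$ be the Cameron--Martin norm and $\langle\cdot,\cdot\rangle$ its inner product. They make $\h_N$ a Euclidean space in which $\xi$ is a standard Gaussian vector. Put $f(t)=1\wedge e^t$. The proposal $x+\sigma\xi$ is accepted with probability $f(Q)$, where
\[
Q=-\sigma\langle x,\xi\rangle-\ell^2|\xi|^2/N-\Psi(x+\sigma\xi)+\Psi(x).
\]
We mostly work with the \emph{accepted chain} $(z_k)$, obtained by deleting the rejections. Thus $z_{k+1}=z_k+\sigma\xi$, where the law of $\xi$ is the standard Gaussian reweighted by $f(Q)$. Its linear interpolant with time step $\sigma^2$ is denoted by $z^{(N)}(t)$.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
After rescaling the norm of $\h$ we may assume $\sum\lambda_j^2\le1$. Then $\E\|\xi\|^2\le1$ and $\|x\|\le|x|$. We write $\|\cdot\|_q$ for $L^q$ norms, and $\les$ for inequality up to a constant.

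For $s\ge0$ and a standard normal variable $\zeta$, set
\[
Z=-\ell^2-s\zeta,\qquad \chi=\mathbf 1_{\{Z<0\}},\qquad g(s,y)=\E f(Z-y).
\]
Let $\nu_s$ be the law of $\zeta$ reweighted by $f(Z)$, and put
\[
\beta(s)=\nu_s(Z<0),\qquad c_2(s)=\frac{\partial_y^2g(s,0)}{2g(s,0)} .
\]
Since $f'(Z)=\chi f(Z)$, we have $\partial_yg(s,0)=-\beta g(s,0)$. Gaussian integration by parts shows that $\nu_s$ has mean $-s\beta$. If $s^2=2\ell^2S$, a direct calculation gives $\Gamma_\ell(S)=2\ell^2g(s,0)$ and $D_\ell(S)=\beta(s)\Gamma_\ell(S)$.

\begin{lemma}\label{lem:coef}
The following hold uniformly in $s,s'\ge0$.
\begin{enumerate}
\item[(i)] $g(s,0)\ge e^{-\ell^2}/2$, $\ \PP(|Z|\le t)\les t$, and $|g(s,y)/g(s,0)-1+\beta y-c_2y^2|\les|y|^3$.
\item[(ii)] The functions $\beta$, $s\beta$ and $c_2$ are bounded and Lipschitz.
\item[(iii)] Under the quantile coupling of $\nu_s$ and $\nu_{s'}$, $\|\zeta-\zeta'\|_4\les|s-s'|$ and $\PP(\chi\ne\chi')\les|s-s'|$.
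\end{enumerate}
\end{lemma}
The proof is in Appendix A.

\subsection{Assumptions}
\begin{assumption}\label{ass}
There are $K>0$ and $\alpha\in(0,1]$ such that, for all $x,y\in\h$,
\[
|\Psi(x)-\Psi(y)|\le K(r^\alpha+r),\qquad r=(1+\|x\|+\|y\|)\,\|x-y\| .
\]
\end{assumption}
Every globally $\alpha$-H\"older function satisfies this. So does, with $\alpha=1$, every potential considered in \cite{KOS}. There $\Psi$ is defined on a Sobolev-like subspace of full measure. Taking that subspace as our $\h$ changes neither the chain, nor the energy, nor \eqref{sde}. We do not need $\Psi$ to be bounded below, since the chain is defined in any case.

The assumption is preserved when $\alpha$ is decreased. When $\alpha>1/3$ we therefore take $\alpha\le2/5$, and we fix the exponents
\begin{equation}\label{exps}
\eps=\frac{\alpha-1/3}{100},\qquad a=(1-\eps)\alpha,\qquad \gamma=\alpha+\frac13 .
\end{equation}
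Thus $\alpha=\frac13+100\eps$, $a\ge\frac13+99\eps$ and $\gamma=\frac23+100\eps$. All comparisons of exponents below follow from these three relations.

\section{The Limiting Equation}\label{sec:lim}
A \emph{regularisation} of $\Psi$ is a sequence of potentials $\Psi_j$ with Lipschitz gradients that satisfy Assumption \ref{ass} with common constants and converge to $\Psi$ uniformly on bounded sets.

Regularisations exist. Normalise $\Psi(0)=0$, so that $|\Psi(x)|\les(1+\|x\|)^2$. Let $\omega$ be a smooth radial function equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. The potentials $\omega(\cdot/j)\Psi$ satisfy Assumption \ref{ass} uniformly in $j$. The Lasry--Lions sup-inf convolution \cite{LL} approximates each of them uniformly by functions with Lipschitz gradient. For small values of its parameter it preserves the assumption, up to a fixed factor in $K$, because it is monotone, commutes with translations and with adding constants, and involves only nearby points.

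\begin{definition}\label{def}
A law on $C([0,T];\h)$ is \emph{the solution} of \eqref{sde} if, for every regularisation, it is the weak limit of the laws of the strong solutions of \eqref{sde} with potentials $\Psi_j$.
\end{definition}
If $\nabla\Psi$ is Lipschitz, the constant sequence is a regularisation, so the solution is the usual one.

In the time scale $\int_0^t\Gamma_\ell(S(v))\,dv$, the system becomes
\begin{equation}\label{jump}
dz=-\bar\beta(t)\,[z+\C\nabla\Psi(z)]\,dt+dW,\qquad
\dot{\bar S}=1-2\bar S\bar\beta,\qquad \bar\beta=\beta\big(\ell\sqrt{2\bar S}\big).
\end{equation}
By Lemma \ref{lem:coef}, the right side of the equation for $\bar S$ is Lipschitz in $\bar S$ and is $O(1+\sqrt{\bar S})$. Hence $\bar\beta$ is $\frac12$-H\"older in time, uniformly in $S_0$. Also $\bar S(t)\ge e^{-2t}S_0$, and $\bar S(t)>0$ for $t>0$. If $S_0=\infty$ then $\bar\beta\equiv0$.

\section{Statement of Main Theorems and Heuristics of Proofs}\label{sec:main}
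\subsection{Statement of Main Results}
In both theorems the chain starts from points $x_0^N\in\h_N$ such that
\begin{equation}\label{init}
x_0^N\to x_0\ \text{ in }\h,\qquad S^N(x_0^N)\to S_0\in[0,\infty].
\end{equation}

\begin{theorem}\label{thm1}
Let Assumption \ref{ass} hold with $\alpha>1/3$, and assume \eqref{init}. Then for every $T>0$ the solution of \eqref{sde} exists, and $x^{(N)}$ converges weakly to it in $C([0,T];\h)$. Moreover $S^N(x_{\lfloor Nt\rfloor})\to S(t)$ in probability for every $t$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\C$, $\ell$ and $T$ be arbitrary, and assume \eqref{init} with $S_0\notin\{1,\infty\}$. There is a bounded, nonnegative, $\frac13$-H\"older potential $\Psi$, depending only on the first coordinate, for which the laws of $x^{(N)}$ on $C([0,T];\h)$ do not converge.
\end{theorem}

So the diffusion limit holds throughout the class of Assumption \ref{ass} if and only if $\alpha>1/3$.

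\begin{remark}
If $\alpha=1$, the limit is a weak solution of \eqref{sde} in the usual sense, with the almost everywhere defined gradient along Cameron--Martin directions \cite[Chapter 5]{Bo}. Indeed, after a cutoff we may choose the $\Psi_j$ uniformly Lipschitz. Let $\mu_t$ be the Gaussian law at time $t$ of the solution with $\Psi=0$. Then $\C^{1/2}\nabla\Psi_j$ is bounded and converges weakly to $\C^{1/2}\nabla\Psi$ in $L^2(dt\,\mu_t(dx))$. Suitable convex combinations converge strongly and again form a regularisation. Their Girsanov densities converge to that of $\Psi$.
\end{remark}

\subsection{Formal Analysis of the Acceptance Probability}
This subsection is heuristic and is not used in the proofs. After averaging over the high modes, a move that increases $\Psi$ by $y$ is accepted with probability about $g(s,y)$. Write
\[
\log g(s,y)=(\text{an even function of }y)-\beta y+c_3y^3+O(y^5).
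\]
Without the last two terms, such moves would be reversible for the weight $e^{-2\beta\Psi}$. Those terms vanish at $S=1$, where $g(s,y)=e^{-y}g(s,-y)$, but $c_3\neq0$ at almost every other energy. A step has length $\sigma$ and changes $\Psi$ by $\sigma^\alpha$. Over $\sigma^{-2}$ steps the cubic term can therefore produce a displacement of order $\sigma^{3\alpha-1}$. This is negligible exactly when $\alpha>1/3$.

The terms of first and second order in $\Psi$ are too large to be estimated step by step. We keep them in an explicit expansion and show that they cancel sufficiently over many steps.

\section{The Sewing Argument}\label{sec:sew}
\subsection{Model Chains}
In this section $\R^N$ carries its Euclidean norm $|\cdot|$ and a second Hilbert norm $\|\cdot\|$ with $\E\|\xi\|^2\le1$. To allow a later rescaling, $\sigma$ is any small number with $N^{-1/2}\le K\sigma$. Constants depend only on $K,\alpha,\ell$. We fix the following data.
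\begin{enumerate}
\item[(M1)] Numbers $\theta_k\in[1-K\sigma^2,1]$, with products $\Theta_{j,k}=\theta_{j+1}\cdots\theta_k$, and a potential such that, for $j\le k$,
\[
|\Psi(\Theta_{j,k}x)-\Psi(y)|\le K(r^\alpha+r),\qquad r=\|x-y\|+1-\Theta_{j,k}.
\]
\item[(M2)] A number $\Lambda\in[1,\sigma^{-\eps}]$, and the class $\cB$ of functions with
\[
|u(x)-u(y)|\le\min\big(|x-y|,\ \Lambda\|x-y\|^\gamma\big).
\]
\item[(M3)] The set of \emph{parameters} $p=(b,e,s)$ with $\|b\|\le K\Lambda^{-1/\eps}$, $|e|=1$, $\|e\|\le\sigma^{1-\eps}$ and $s\ge0$, with the distance
\[
\varrho(p,p')=1\wedge\big(\|b-b'\|+|s-s'|+\sigma^\eps|e-e'|+\sigma^{2\eps-1}\|e-e'\|\big).
\]
\end{enumerate}
It will matter that the constants do not depend on $\Lambda$.

The $k$th \emph{model step} from $x$, with parameter $p$, leads to
\[
x'=\theta_kx+\sigma^2b+\sigma\big(\xi+s\beta(s)e\big).
\]
Here the law of $\xi$ is the standard Gaussian reweighted by
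\[
f\big(-s\langle\xi,e\rangle-\ell^2|\xi|^2/N-\Psi(x')+\Psi(x)\big).
\]
A \emph{model chain} is a Markov chain $(x_k,p_k)$, possibly with further components, in which $x_k$ is obtained from $x_{k-1}$ by a model step with parameter $p_{k-1}$. We also require that, from every state at time $j$ and for $h=(k-j)\sigma^2\le1$,
\begin{equation}\label{slow}
\E\varrho(p_j,p_k)\le K\sqrt h+K\,\E\Big[1\wedge\max_{j\le i\le k}\|x_i-\Theta_{j,i}x_j\|\Big].
\end{equation}

\subsection{The Expansion}
Fix $p$. Let $\zeta_k\sim\nu_s$, and let $\xi_k^\perp$ be standard Gaussian in $e^\perp$, all independent. Put $\tilde\zeta_k=\zeta_k+s\beta$, which is centred. The \emph{reference chain} is
\[
X_0=x,\qquad \hat X_k=\theta_kX_{k-1}+\sigma^2b+\sigma\xi_k^\perp,\qquad X_k=\hat X_k+\sigma\tilde\zeta_ke .
\]
Let $\E_{k-1}$ denote conditioning on all the $\zeta_i$ and on $\xi^\perp_1,\dots,\xi^\perp_{k-1}$. For a variable $F_k$ attached to step $k$, write $F_k^\circ=F_k-\E_{k-1}F_k$. Define
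\[
\sR w(y)=\E\big[(\chi_1-\beta)\,w(y+\sigma\tilde\zeta_1e)\big].
\]
Since $\E\chi_1=\beta$, (M1)--(M3) give, for $u\in\cB$,
\begin{equation}\label{radial}
\|\sR\Psi\|_\infty\les\sigma^{2a},\qquad \|\sR u\|_\infty\les\sigma^{4/3}.
\end{equation}
The same bounds hold in every $L^q$ for $\Psi(X_k)-\Psi(\hat X_k)$ and $u(X_k)-u(\hat X_k)$.

With $\psi_k=\Psi(X_k)-\Psi(X_{k-1})$ and sums over $1\le j,k\le n$, set
\begin{align*}
\sP w(x)&=\E\,w(X_n),\qquad\qquad \sA w(x)=-\beta\,\E\Big[w(X_n)\sum_k\psi_k^\circ\Big],\\
\sB w(x)&=\E\Big[w(X_n)\Big(\beta^2\sum_{j<k}\psi_j^\circ\psi_k^\circ+\sum_k\big(c_2\psi_k^2-\sR\Psi(\hat X_k)\big)^\circ-\beta^2\sum_k\psi_k^\circ\,\E_{k-1}\psi_k\Big)\Big],\\
\sM w(x)&=\E\big[(\Psi(X_n)-\Psi(x))\,\sR w(\hat X_n)\big],\qquad\qquad \sJ=\sP+\sA+\sB-\sM .
\end{align*}
These are the operators for the time interval $[0,n]$. We write $\sJ^p_{j,k}$, and so on, for the interval $[j,k]$.

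\begin{lemma}\label{lem:step}
For the $k$th model step and $u\in\cB$, $\ |\E u(x')-\sJ^p_{k-1,k}u(x)|\les\sigma^{2+2\eps}$.
\end{lemma}

\begin{lemma}\label{lem:J}
Let $u\in\cB$, $h=(k-j)\sigma^2\le1$ and $\sJ=\sJ_{j,k}$.
\begin{enumerate}
\item[(i)] $\|(\sJ-\sP)u\|_\infty\les h^{(1+\alpha)/2}$. If $\sJ'$ is built from another potential $\Psi'$ satisfying (M1), then $\|\sJ u-\sJ'u\|_\infty\les\sqrt h\,\|\Psi-\Psi'\|_\infty+h^{1+\eps}$.
\item[(ii)] $\|\sJ^pu-\sJ^{p'}u\|_\infty\les h^{1+\eps}\big(1+h^{\eps-1/2}\varrho(p,p')\big)$.
\item[(iii)] For $j<m<k$ there is $\tilde u\in(1+Ch^\eps)\cB$ such that
\[
\|\tilde u-\sJ_{m,k}u\|_\infty+\|\sJ_{j,m}\tilde u-\sJ_{j,k}u\|_\infty\les h^{1+\eps}.
\]
\end{enumerate}
\end{lemma}

We first deduce the central estimate, and then prove the two lemmas.

\begin{proposition}\label{prop}
There is $h_0>0$ such that, for every model chain, every state at time $j$ and $h=(k-j)\sigma^2\le h_0$,
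\begin{gather}
|\E u(x_k)-\sJ^{p_j}_{j,k}u(x_j)|\les h^{1+\eps}\qquad(u\in\cB),\label{local}\\
\PP\Big(\max_{j\le i\le k}\|x_i-\Theta_{j,i}x_j\|>\lambda\Big)\les\sqrt h/\lambda\qquad(0<\lambda\le1).\label{maxi}
\end{gather}
\end{proposition}

\begin{proof}
Let $r_n$ be the supremum of the left side of \eqref{local} over $j$, states and $u$, with $k-j=n$. We prove $r_n\le C_1h^{1+\eps}$ by induction. We will have $C_1\sqrt{h_0}\le1$, and the implied constants below do not depend on $C_1$. Lemma \ref{lem:step} is the case $n=1$.

Suppose the bound is known for all lengths up to $k-j$. The function $1\wedge\|\cdot-\Theta_{j,k}x_j\|$ belongs to $\cB$, so Lemma \ref{lem:J}(i) gives $\E[1\wedge\|x_k-\Theta_{j,k}x_j\|]\les\sqrt h$. For a stopping time $\tau\in[j,k]$,
\[
\Theta_{\tau,k}(x_\tau-\Theta_{j,\tau}x_j)=(x_k-\Theta_{j,k}x_j)-(x_k-\Theta_{\tau,k}x_\tau).
\]
The Markov property therefore gives $\E[1\wedge\|x_\tau-\Theta_{j,\tau}x_j\|]\les\sqrt h$, and \eqref{maxi} follows. Integrating \eqref{maxi} over $\lambda$ and using \eqref{slow}, we obtain $\E\varrho(p_j,p_k)\les h^{1/2-\eps}$.

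Now let $n\ge2$, and split $[j,k]$ at $m$ into parts of lengths $n_1,n_2\le2n/3$. Replace $\E u(x_k)$ successively by
\[
\E\,\sJ^{p_m}_{m,k}u(x_m),\quad \E\,\sJ^{p_j}_{m,k}u(x_m),\quad \E\,\tilde u(x_m),\quad \sJ^{p_j}_{j,m}\tilde u(x_j),\quad \sJ^{p_j}_{j,k}u(x_j).
\]
The first replacement costs $r_{n_2}$, and the fourth costs $(1+Ch^\eps)r_{n_1}$. The others cost $O(h^{1+\eps})$, by Lemma \ref{lem:J} and the preceding paragraph. Hence
\[
r_n\le(1+Ch^\eps)(2/3)^\eps C_1h^{1+\eps}+Ch^{1+\eps}.
\]
Choosing $C_1$ large and then $h_0$ small closes the induction.
\end{proof}

\subsection{Analysis of One Step}
\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $\xi=\zeta e+\xi^\perp$. Let $\E$ denote the unweighted Gaussian expectation, and $\E^0$ the expectation under which $\zeta\sim\nu_s$. Let $X,\hat X$ be as for the reference chain, and put
\begin{gather*}
\hat\psi=\Psi(\hat X)-\Psi(x),\qquad \psi'=\Psi(X)-\Psi(\hat X),\qquad \eta=\ell^2(1-|\xi|^2/N),\\
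\hat w=u(\hat X)-\E u(\hat X),\qquad w'=u(X)-\E^0u(X)-\hat w .
\end{gather*}
In every $L^q$ these five variables are of order $\sigma^\alpha$, $\sigma^{2a}$, $\sigma$, $\sigma$ and $\sigma^{4/3}$, respectively. For $\hat w$ this is Gaussian concentration. The quantity to be computed is
\begin{equation}\label{ratio}
\frac{\E[f(Z-\hat\psi-\psi'+\eta)(\hat w+w')]}{\E f(Z-\hat\psi-\psi'+\eta)} .
\end{equation}
Write $\simeq$ for equality up to $O(\sigma^{2+2\eps})$. Products of the types $\hat\psi^3\hat w$, $\hat\psi\psi'\hat w$, $\hat\psi^2w'$ and $\psi'w'$ are negligible, with room to lose a factor $\sigma^{-2\eps}$. The same is true with $\eta$ in place of $\psi'$.

We use the inequality
\[
|f(Z+y+y')-f(Z+y)-y'f'(Z)|\le|y'|\big(|y|+|y'|+\mathbf 1_{\{|Z|\le|y|+|y'|\}}\big).
\]
Apply it with $(y,y')=(-\hat\psi,\eta-\psi')$ against $\hat w$, and with $(y,y')=(0,\eta-\psi'-\hat\psi)$ against $w'$. By Lemma \ref{lem:coef}(i), the event in the indicator has probability $O(\sigma^{\alpha-\eps})$. Next use $\E[f(Z)w']=0$, and expand $\E[f(Z-\hat\psi)\hat w]=\E[g(s,\hat\psi)\hat w]$ by Lemma \ref{lem:coef}(i). The numerator of \eqref{ratio}, divided by $g(s,0)$, is then
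\begin{equation}\label{numer}
\simeq-\beta\E[\hat\psi\hat w]+c_2\E[\hat\psi^2\hat w]-\E^0[\chi\psi'\hat w]-\E^0[\chi\hat\psi w']+\E^0[\chi\eta\hat w].
\end{equation}

The last term equals $-\beta\ell^2\operatorname{Cov}(|\xi^\perp|^2/N,u(\hat X))$. The direction of $\xi^\perp$ is independent of its length. So we may subtract from $u(\hat X)$ the value obtained by rescaling $\xi^\perp$ to length $\sqrt N$. This rescaling moves $\hat X$ by $O(\sigma^2)$ in $\|\cdot\|$, so the term is $O(\sigma^{7/3})$.

In the third and fourth terms of \eqref{numer}, write $\chi=\beta+(\chi-\beta)$. The parts with $\beta$ combine with the first term to give
\[
\simeq-\beta\,\E^0[(\hat\psi+\psi')(\hat w+w')]\simeq-\beta\,\E^0[\psi_1^\circ u(X)] .
\]
The last step holds because the conditional means given $\zeta$ fluctuate by $O(\sigma^{2a})$ and $O(\sigma^{4/3})$. The parts with $\chi-\beta$ equal $-\E[\sR\Psi(\hat X)\hat w]-\E[\hat\psi\,\sR u(\hat X)]$.

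Finally, the denominator of \eqref{ratio}, divided by $g(s,0)$, is $1-\beta\E\hat\psi+O(\sigma^{2a})$. Since \eqref{numer} is $O(\sigma^{1+\alpha})$, division adds the term $-\beta^2\E[\hat\psi]\,\E[\hat\psi\hat w]$. Up to negligible products, the terms found are those of $(\sA+\sB-\sM)u(x)$ with $n=1$.
\end{proof}

\subsection{Analysis of the Expansion}
The cancellations come from a lemma on Gaussian walks. Let $Y_0=0,Y_1,\dots,Y_n$ have independent increments $N(0,\Delta_kI)$, where $|\log(\Delta_{k+1}/\Delta_k)|\le K/n$. Put $t_k=\Delta_1+\dots+\Delta_k$ and $\omega_k=Y_k/\sqrt{t_k}$. Let $\mathcal E$ be a random element independent of the walk, and let $\E_{k-1}$ condition on $\mathcal E,Y_1,\dots,Y_{k-1}$.

Let $\phi_k,\psi_k$ be functions of $(\mathcal E,\omega_k)$, with $\phi_0=\psi_0=0$, and let $v$ be a function of $(\mathcal E,\omega_n)$. Define
\begin{gather*}
\cL(\phi;v)=\sum_k\E[\phi_k^\circ v],\qquad \cQ_1(\phi,\psi;v)=\sum_k\E[\phi_{k-1}\psi_k^\circ v],\\
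\cQ_2(\phi,\psi;v)=\sum_k\E\Big[\Big(\sum_{j<k}\phi_j^\circ-\E_{k-1}\phi_k\Big)\psi_k^\circ v\Big].
\end{gather*}
In the following norms, all functions are evaluated at $(\mathcal E,\omega)$ for \emph{one} standard Gaussian vector $\omega$. With $\bar v=\E[v\mid\mathcal E]$, put
\begin{align*}
\|\phi\|_{(a)}&=\max_k\|\phi_k\|_4+\max_{1\le j<k}\Big(\frac k{k-j}\Big)^a\|\phi_k-\phi_j\|_4,\\
[v]&=\min\big(n^\eps\|v-\bar v\|_4,\ \|v-\bar v\|_4^{1-2\eps}\|\nabla_\omega v\|_4^{2\eps}\big).
\end{align*}

\begin{lemma}\label{lem:gauss}
Let $a_1,a_2\in(0,\frac12)$ and $a_1+a_2>\frac12$. With constants independent of $n$ and of the dimension, and for $i=1,2$,
\[
|\cL(\phi;v)|\les\max_k\|\phi_k\|_2\,[v],\qquad
|\cQ_i(\phi,\psi;v)+\cQ_i(\psi,\phi;v)|\les\|\phi\|_{(a_1)}\|\psi\|_{(a_2)}[v].
\]
\end{lemma}
The proof is in Appendix B.

\begin{proof}[Proof of Lemma \ref{lem:J}]
We take the time interval to be $[0,n]$.

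\emph{Step 1: size.} Let $\mathcal E=(\zeta_k)$ and $Y_k=\sigma\sum_{j\le k}\Theta_{0,j}^{-1}\xi_j^\perp$. Then $X_k$ and $\hat X_k$ are functions of $(\mathcal E,\omega_k)$. With $\phi_k=\Psi(X_k)-\Psi(x)$ and $v=w(X_n)$,
\begin{equation}\label{forms}
\begin{split}
\sA w(x)&=-\beta\cL(\phi;v),\\
\sB w(x)&=\cL\big(c_2\phi^2-\sR\Psi(\hat X);v\big)+(\beta^2-2c_2)\cQ_1(\phi,\phi;v)+\beta^2\cQ_2(\phi,\phi;v).
\end{split}
\end{equation}
In $L^q$, $\|X_k-\Theta_{0,k}x\|$ is $O(\sqrt h)$. If $X_j$ and $X_k$ are evaluated at the same $\omega$, then $\|X_k-\Theta_{j,k}X_j\|$ is of order
\[
(k-j)\sigma^2+\sqrt{k-j}\,\sigma^{2-\eps}+\sqrt{t_k}-\sqrt{t_j}\les\sqrt h\,\Big(\frac{k-j}k\Big)^{1-\eps}.
\]
By (M1), $\|\phi\|_{(a)}\les h^{\alpha/2}$. Lemma \ref{lem:gauss} and \eqref{radial} now give
\begin{equation}\label{size}
|\sA w(x)|\les h^{\alpha/2}[v],\qquad |\sB w(x)|\les h^a[v],\qquad |\sM w(x)|\les h^{\alpha/2}\|\sR w\|_\infty .
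\end{equation}
If $w$ is $1$-Lipschitz for $|\cdot|$ along $e^\perp$, then $[v]\les\sqrt h$. In particular, for $u\in\cB$,
\begin{equation}\label{size2}
\|\sA u\|_\infty\les h^{(1+\alpha)/2},\qquad \|\sB u\|_\infty+\|\sM u\|_\infty\les h^{5/6}.
\end{equation}
This proves the first claim of (i).

Call $w$ \emph{nearly Lipschitz} if $|w(x)-w(y)|\les|x-y|+\sigma^2$ whenever $x-y\perp e$. Inf-convolution along $e^\perp$ splits such a $w$ into a function that is Lipschitz along $e^\perp$ and bounded by $\|w\|_\infty$, and a remainder of size $O(\sigma^2)$. Since $n^\eps\sigma^2\le h$, the two options in $[v]$ give
\begin{equation}\label{near}
h^{-\alpha/2}\|\sA w\|_\infty+h^{-a}\|\sB w\|_\infty\les\|w\|_\infty^{1-2\eps}+h .
\end{equation}

\emph{Step 2: stability.} Compare two sets of data $(x,p,\Psi)$ and $(x',p',\Psi')$, and write $\varrho=\varrho(p,p')$. Couple the $\zeta_k$ by quantiles. If $\langle e,e'\rangle\ge0$, couple the Gaussian steps through the isometry
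\[
e^\perp\to e'^\perp,\qquad y\mapsto y-\frac{\langle y,e'-e\rangle}{1+\langle e,e'\rangle}(e+e').
\]
Otherwise use $-e'$ in place of $e'$ in this formula. Both reference chains are now functions of one Gaussian walk. Let $\delta$ be the largest of the $L^4$ norms of $\|X_k-X_k'\|$ and $\|\hat X_k-\hat X_k'\|$. By Lemma \ref{lem:coef} and (M3),
\begin{equation}\label{delta}
\delta\les\|x-x'\|+h\|b-b'\|+\sqrt h\,\sigma^{1-2\eps}\varrho .
\end{equation}
We claim that, with $\eta=\delta^\alpha+\|\Psi-\Psi'\|_\infty$,
\begin{equation}\label{stab}
|(\sJ-\sP)u(x)-(\sJ'-\sP')u(x')|\les\sqrt h\,\eta+h^{\alpha/2}(\Lambda\delta^\gamma)^{1-2\eps}+h^{5/6}\varrho^\alpha+h^{2/3}\varrho+h^{1+\eps}.
\end{equation}
By \eqref{size2} we may assume $\delta\le1$. We change the ingredients of \eqref{forms} and of $\sM$ one at a time.

Changing $\beta$ and $c_2$ costs $h^{2/3}\varrho$. Lemma \ref{lem:coef}(iii) and the Cauchy--Schwarz inequality give
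\[
\|(\sR-\sR')\Psi\|_\infty\les\sigma^{2/3}\varrho^\alpha,\qquad \|(\sR-\sR')u\|_\infty\les\sigma^{4/3}\varrho^\alpha,
\]
so changing $\sR$ costs $h^{5/6}\varrho^\alpha$. Changing the point at which $u$ or $\sR u$ is evaluated costs $h^{\alpha/2}(\Lambda\delta^\gamma)^{1-2\eps}$, because $\|v-v'\|_4\le\Lambda\delta^\gamma$ and $\|\nabla_\omega(v-v')\|_4\les1$.

We have $\|\phi_k-\phi_k'\|_4\les\eta$, and likewise for the terms $\sR\Psi(\hat X_k)$. So changing the potential in $\cL$ and $\sM$ costs $\sqrt h\,\eta$. For $\cQ_i$, interpolation gives $\|\phi-\phi'\|_{(a/2)}\les\eta^{1/2}h^{\alpha/4}$. Since $a+a/2>1/2$, Lemma \ref{lem:gauss} applies to the pair $\phi+\phi'$, $\phi-\phi'$ and yields
\[
|\cQ_i(\phi,\phi;v)-\cQ_i(\phi',\phi';v)|\les h^{1/2+3\alpha/4}\eta^{1/2}\le\sqrt h\,\eta+h^{(1+3\alpha)/2}.
\]
This proves \eqref{stab}, and with it the rest of (i).

By distinguishing small and large $\delta$, one checks that
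\begin{equation}\label{young}
\sqrt h\,\delta^\alpha+h^{\alpha/2}(\Lambda\delta^\gamma)^{1-2\eps}\les h^\eps\Lambda\delta^\gamma+h^{1+\eps}.
\end{equation}
For the first term the dividing value is $\delta^\alpha=h^{1/2+\eps}$, and for the second it is $\Lambda\delta^\gamma=h^2$.

For (ii), take $x=x'$ and $\Psi=\Psi'$. Then \eqref{delta}, (M2) and (M3) give $\Lambda\delta^\gamma\les(h\varrho)^{\gamma-2\eps}$. Also $|\sP u-\sP'u|\le\Lambda\delta^\gamma$. Hence
\[
\|\sJ^pu-\sJ^{p'}u\|_\infty\les(h\varrho)^{\gamma-2\eps}+h^{5/6}\varrho^\alpha+h^{2/3}\varrho+h^{1+\eps}.
\]
The right side is concave and increasing in $\varrho$, and is $O(h^{1+\eps})$ at $\varrho=h^{1/2-\eps}$. This gives (ii).

\emph{Step 3: regularity.} The Markov property gives the exact identities
\begin{equation}\label{chen}
\begin{split}
\sA_{0,n}&=\sA_{0,m}\sP_{m,n}+\sP_{0,m}\sA_{m,n},\\
\sB_{0,n}&=\sB_{0,m}\sP_{m,n}+\sP_{0,m}\sB_{m,n}+\sA_{0,m}\sA_{m,n}.
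\end{split}
\end{equation}
Iterate them over $m=1,2,4,\dots<n$, and write $m'=2m\wedge n$:
\begin{align*}
\sA_{0,n}&=\sA_{0,1}\sP_{1,n}+\sum_m\sP_{0,m}\sA_{m,m'}\sP_{m',n},\\
\sB_{0,n}&=\sB_{0,1}\sP_{1,n}+\sA_{0,1}\sA_{1,n}+\sum_m\sP_{0,m}(\sB_{m,m'}\sP_{m',n}+\sA_{m,m'}\sA_{m',n}).
\end{align*}
In this paragraph and the next, Lipschitz constants refer to $|\cdot|$ along $e^\perp$. The operator $\sP$ does not increase them, and $\sP_{0,m}w$ has Lipschitz constant $O((m\sigma^2)^{-1/2}\|w\|_\infty)$. If $w$ is $1$-Lipschitz, differentiating the Gaussian density in the covariance that defines $\sA_{0,1}w$ gives the Lipschitz constant $O(\sigma^\alpha)$. So by \eqref{size}, $\sA u$ has Lipschitz constant $O(h^{\alpha/2})$. It follows that the terms of $\sB u$ other than the first have total Lipschitz constant $O(h^a)$.

The expression for $\sB_{0,1}w(x)$ is affine in the value $\Psi(x)$, with a coefficient $O(\sigma^{1+\alpha})$. If that value is frozen, differentiating the Gaussian density gives the Lipschitz constant $O(\sigma^{2a})$ within distance $\sigma$ of $x$. Beyond that distance we use $\|\sB_{0,1}w\|_\infty\les\sigma^{1+2a}$. So over a distance $t$, $\sB_{0,1}w$ changes by $O(\sigma^{2a}t+\sigma^{1+\alpha}t^\alpha)$. Directly from its definition, $\sM u$ changes by $O(h^{\alpha/2}t+\sigma^{4/3}t^\alpha)$. Distinguishing $t\le\sigma^2$ from $t>\sigma^2$, we conclude that each of $\sA u$, $\sB u$, $\sM u$ changes by
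\begin{equation}\label{perp}
O(h^\eps t+\sigma^{2+2\eps}).
\end{equation}
In particular all three are nearly Lipschitz.

For a displacement $te$ we use \eqref{stab}, \eqref{young} and $\Lambda(|t|\sigma^{1-\eps})^\gamma\le|t|+\sigma^2$. Let $d(x,y)=\inf_z(|z|+\Lambda\|x-y-z\|^\gamma)$. This is a metric whose $1$-Lipschitz functions form $\cB$. Combining \eqref{stab}, \eqref{young} and \eqref{perp}, we obtain
\[
|(\sJ-\sP)u(x)-(\sJ-\sP)u(y)|\le Ch^\eps d(x,y)+Ch^{1+\eps}.
\]
Apply this on $[m,n]$ and set
\[
\tilde u=\sP_{m,n}u+\inf_y\big[(\sJ-\sP)_{m,n}u(y)+Ch^\eps d(\cdot,y)\big].
\]
Since $\sP$ preserves $\cB$, we have $\tilde u\in(1+Ch^\eps)\cB$. The function $w=\tilde u-\sJ_{m,n}u$ is nearly Lipschitz and has size $O(h^{1+\eps})$. By \eqref{size} and \eqref{near}, $\|\sJ_{0,m}w\|_\infty\les h^{1+\eps}$.

\emph{Step 4: composition.} It remains to bound $\sJ_{0,m}\sJ_{m,n}u-\sJ_{0,n}u$. Mark the operators on $[0,m]$ by one prime and those on $[m,n]$ by two. By \eqref{chen}, the difference of operators equals
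\[
\sA'(\sB''-\sM'')+(\sB'-\sM')(\sJ''-\sP'')+(\sM-\sP'\sM''-\sM'\sP'').
\]
By \eqref{size2} and \eqref{near}, the terms with $\sA'$ and $\sB'$ are of order $h^{\alpha/2+5(1-2\eps)/6}$ and $h^{a+2(1-2\eps)/3}$. By \eqref{stab}, $\|\sR(\sJ''-\sP'')u\|_\infty\les h^{5/6}$, so the term $\sM'(\sJ''-\sP'')u$ is of order $h^{\alpha/2+5/6}$. All three are $O(h^{1+\eps})$.

Up to errors $O(\sigma^{2a+4/3})$, the quantities $(\sM-\sP'\sM'')u(x)$ and $\sM'\sP''u(x)$ equal
\[
\E\big[(\Psi(\hat X_m)-\Psi(x))(\chi_i-\beta)u(X_n)\big]
\]
with $i=n$ and $i=m$, respectively. Exchanging $\zeta_m$ and $\zeta_n$ leaves $\hat X_m$ unchanged and moves $X_n$ by $O(h\sigma^{2-\eps})$ in $\|\cdot\|$. So the two expectations differ by $O(h^{4/3})$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}
We return to $\sigma^2=2\ell^2/N$. A sequence of initial states $z_0\in\h_N$ is \emph{$(R,S_0)$-admissible} if $\|z_0\|\le R$ and $S^N(z_0)\to S_0$.

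Every pair $(x,S_0)\in\h\times[0,\infty]$ arises as in \eqref{init}. To see this, project $x$ on a slowly growing number of coordinates and add $\sqrt{NS_N}\lambda_j\varphi_j$. Here $j\in(N/2,N]$ is chosen so that $N\lambda_j^2\to0$, and $S_N\to S_0$ slowly.

We state five lemmas, deduce the theorem, and then prove them. Their constants depend on the potentials only through $K$ and $\alpha$, unless stated otherwise.

\begin{lemma}\label{lem:energy}
Let $\tau$ be the exit time of $(z_k)$ from $\{\|z\|\le R\}$. Let $\bar S^N$ solve the scalar equation in \eqref{jump} from $S^N(z_0)$. Then
\[
\E\max_{k\le\tau\wedge T/\sigma^2}|S^N(z_k)-\bar S^N(k\sigma^2)|\le C_{R,T}\,\sigma^\alpha(1+S^N(z_0)).
\]
This holds for every $\alpha>0$, and with $R=\infty$ if $\Psi$ is globally $\alpha$-H\"older.
\end{lemma}

\begin{lemma}\label{lem:tight}
In the limit $N\to\infty$, uniformly over $\|z_0\|\le R$, the following hold.
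\begin{enumerate}
\item[(i)] For every $T,\eta>0$ there is $R'$ such that $\PP(\max_{t\le T}\|z^{(N)}(t)\|>R')\le\eta+o(1)$.
\item[(ii)] For $h\le h(R)$, $\ \PP(\max_{t\le h}\|z^{(N)}(t)-z_0\|>4h^{1/4})\le h^2+o(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:block}
Let $(z_k)$ and $(z_k')$ be the accepted chains for $\Psi$ and $\Psi'$, started from the same $(R,S_0)$-admissible sequence, with $S_0>0$. Let $w:\h\to[-1,1]$ be Lipschitz and satisfy $|w(x+y)-w(x)|\le\lambda|y|$, with $\lambda\ge1$. If $n\sigma^2\to h\le h(R)$, then
\[
\limsup_N|\E w(z_n)-\E w(z_n')|\le C_R\,\lambda\Big(h^{1+\eps}+\sqrt h\,\min\big(h^{\alpha/2},\|\Psi-\Psi'\|_\infty\big)\Big).
\]
The constant depends neither on $S_0$ nor on the Lipschitz constant of $w$ for $\|\cdot\|$.
\end{lemma}

\begin{lemma}\label{lem:smooth}
Suppose that $\nabla\Psi$ is bounded and Lipschitz, and that $z_0$ is $(R,S_0)$-admissible. Then the bounded Lipschitz distance between the law of $z^{(N)}$ on $C([0,T];\h)$ and the law of the solution of \eqref{jump} started at $z_0$ tends to zero.
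\end{lemma}

\begin{lemma}\label{lem:reg}
Suppose that $\nabla\Psi$ is Lipschitz and that $\Psi$ vanishes outside the ball of radius $R$. Let $\sT_{t,t'}$ be the transition operators of \eqref{jump}. Let $F:\h\to[-1,1]$ be $1$-Lipschitz, and put $u_t=\sT_{t,T}F$. For every $\rho\in(0,1)$,
\[
|u_t(x+y)-u_t(x)|\le C_{\rho,R}\,|y|^\rho\qquad(0<t\le T).
\]
The constant depends neither on $S_0$ nor on the Lipschitz constant of $\nabla\Psi$.
\end{lemma}

We will use the following approximation twice. Suppose that $u:\h\to[-1,1]$ is Lipschitz and that $|u(x+y)-u(x)|\le H|y|^\rho$, with $H\ge1$. For $r\le1$ put
\begin{equation}\label{infc}
u^r(x)=\inf_y\big(u(x+y)+Hr^{\rho-1}|y|\big).
\end{equation}
Then $0\le u-u^r\le Hr^\rho$, and $u^r$ satisfies the conditions on $w$ in Lemma \ref{lem:block} with $\lambda=Hr^{\rho-1}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $(\Psi_j)$ be a regularisation. In Steps 1 and 2 we assume that $\Psi$ and all the $\Psi_j$ vanish outside one ball. Let $\sT^j$ be the transition operators of \eqref{jump} for $\Psi_j$.

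\emph{Step 1: one time marginal.} Let $z_0$ be $(R,S_0)$-admissible, let $F$ be as in Lemma \ref{lem:reg}, and put $u_t=\sT^j_{t,T}F$. Given $\eta>0$, take $R'$ from Lemma \ref{lem:tight}(i). Fix a small $t_0>0$, and cut $[t_0,T]$ into intervals with lengths between $h/2$ and $h$.

Let $[t,t']$ be one of them. Start the chain at time $t$ from an $(R',\bar S(t))$-admissible sequence $z$; note that $\bar S(t)>0$. Apply Lemma \ref{lem:block} to $\Psi$, $\Psi_j$ and $w=u_{t'}^r$, with $\rho=1-\eps/4$ and $r=h^2$. Together with Lemmas \ref{lem:smooth} and \ref{lem:reg}, this gives
\[
\limsup_N|\E u_{t'}(z^{(N)}(t'))-u_t(z)|\le C\big(h^{1+\eps/2}+h^{-\eps/2}\|\Psi-\Psi_j\|_\infty\big).
\]
The bound holds along every such sequence. By Lemma \ref{lem:energy} it therefore applies to the actual state at time $t$, as long as the chain has stayed in the ball of radius $R'$.

Sum over the intervals, stopping on exit from that ball. Then let $t_0\to0$ with $j$ fixed, using Lemma \ref{lem:tight}(ii). We obtain
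\begin{equation}\label{onetime}
\limsup_N|\E F(z^{(N)}(T))-\sT^j_{0,T}F(z_0)|\le2\eta+C_{R',T}\big(h^{\eps/2}+h^{-2}\|\Psi-\Psi_j\|_\infty\big).
\end{equation}
Choose $\eta$, then $h$, then $j$. This shows that the left side is at most a number $\eta_j\to0$ that does not depend on $F$, $S_0$ or the admissible sequence.

\emph{Step 2: paths.} Every $(x,S_0)$ arises as in \eqref{init}. So \eqref{onetime} shows that the laws $\sT^j_{0,T}(x,\cdot)$ are Cauchy in the bounded Lipschitz distance, uniformly in $S_0$ and in $x$ in a ball. Their limit is therefore continuous in $(x,S_0)\in\h\times[0,\infty]$.

Whenever the initial states and energies converge, the laws at time $T$ of the chains, and of the regularised equations, converge to this limit. By the Markov property and Lemma \ref{lem:energy}, their finite dimensional distributions converge to a common limit.

Lemma \ref{lem:tight} and a union bound over $T/h$ intervals control the modulus of continuity of $z^{(N)}$. By Lemma \ref{lem:smooth}, the regularised equations inherit these bounds, uniformly in $j$. Hence both sequences converge weakly in $C([0,T];\h)$ to the same law.

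\emph{Step 3: removing the cutoff.} In general, normalise $\Psi(0)=\Psi_j(0)=0$ and multiply $\Psi$ and $\Psi_j$ by $\omega(\cdot/R)$. Assumption \ref{ass} then holds uniformly in $R$ and $j$. The processes with and without cutoff can be coupled to agree until they leave the ball of radius $R-1$, up to an event of probability $o(1)$. By Lemmas \ref{lem:tight}(i) and \ref{lem:smooth}, the probability of leaving before time $T$ tends to zero as $R\to\infty$, uniformly in $j$. So the conclusion of Step 2 holds without cutoff. The limit does not depend on the regularisation, because the chains do not.

\emph{Step 4: restoring the rejections.} Given $(z_k)$, the numbers of proposals made from the successive states are independent geometric variables. On bounded sets their success probabilities are $\Gamma_\ell(S^N(z_k))/(2\ell^2)+o(1)$, by \eqref{QZ} below. By Lemma \ref{lem:energy} and the law of large numbers, the number of proposals needed for $t/\sigma^2$ acceptances, divided by $N$, converges to $\int_0^tdv/\Gamma_\ell(\bar S(v))$, locally uniformly in probability. This time change turns \eqref{jump} into \eqref{sde}--\eqref{ode}.
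\end{proof}

\subsection{Analysis of the Energy}
For a state $z$, put $s=\sigma|z|$, $e=z/|z|$ and $\zeta=\langle\xi,e\rangle$. If $z=0$, take any unit vector $e$. For $\|z\|\le R$, Assumption \ref{ass} gives
\begin{equation}\label{QZ}
\|Q-Z\|_q\le C_{R,q}\,\sigma^\alpha .
\end{equation}
Hence, for $N\ge N_0(R)$, the accepted $\xi$ has a density relative to the standard Gaussian that is bounded by a constant depending only on $\ell$.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
In one step, $NS^N$ increases by $2s\zeta+2\ell^2|\xi|^2/N$. Recall that $\nu_s$ has mean $-s\beta$. By \eqref{QZ}, the increment has conditional mean
\[
2\ell^2(1-2S^N\beta(s))+O(\sigma^\alpha(1+s))
\]
and second moment $O(1+S^N)$. The claim follows from Doob's inequality and Gronwall's lemma.
\end{proof}

\subsection{Reduction to Model Chains}
When $z\neq0$, an accepted step is exactly a model step with these $e,s$ and with
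\begin{equation}\label{bdef}
b=\big(\sigma^{-2}(1-\theta_k)-\beta(s)\big)z .
\end{equation}
Put $\varsigma=(\log N)^{-2}$. If $z,z'$ have norm at most $R$ and energy at least $\varsigma$, then $|s-s'|\le\sigma|z-z'|$ and
\begin{equation}\label{elip}
\|e\|\le C_R\,\sigma\log N,\qquad |e-e'|+\sigma^{-1}\|e-e'\|\le C_R(\log N)^2\big(\|z-z'\|+\sigma|z-z'|\big).
\end{equation}
For large $N$, the powers $\sigma^\eps$ in (M3) absorb the factors $C_R(\log N)^2$.

The bounded density of the accepted $\xi$ gives $|\E\xi|\les1$ and $\E|\xi|^2\les N$. By Doob's inequality, up to the exit time from the ball and for $(k-j)\sigma^2\le1$,
\begin{equation}\label{cm}
\E\max_{j\le i\le k}\sigma|z_i-z_j|\les\sigma\sqrt{k-j}.
\end{equation}

We make two modifications. First, we replace $\Psi$ by $\Psi\circ\Pi$, where $\Pi$ is the nearest point projection on the ball of radius $R+1$. This potential satisfies (M1). The replacement changes the law of $O(N)$ steps from the ball of radius $R$ by $o(1)$ in total variation. Second, from a suitable stopping time $\tau$ onwards we perform model steps with the frozen parameter $p_{\tau-1}$. We refer to these two modifications as \emph{freezing at $\tau$}.

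\begin{proof}[Proof of Lemma \ref{lem:tight}]
We first find $h_1>0$ such that, for every $L\ge1$, $N\ge N_0(L)$ and $\|z_0\|\le L$,
\begin{equation}\label{half}
\PP\Big(\max_{k\sigma^2\le h_1/L^2}\|z_k-z_0\|>1/L\Big)\le\frac12 .
\end{equation}
Apply Section \ref{sec:sew} to the process $Lz_k$, with step size $L\sigma$, $\theta_k=1$ and $\Lambda=1$, and take $R=3L$. The rescaled potential $\Psi(\Pi(\cdot/L))$ satisfies (M1) with a constant independent of $L$.

Suppose first that $S^N(z_0)\ge2\varsigma$ and $\|z_0\|\le2L$. Freeze when the norm exceeds $3L$ or the energy falls below $\varsigma$. After rescaling, \eqref{bdef} becomes $b=-\beta(s)z/L$. By \eqref{elip} and \eqref{cm} we obtain a model chain, with constants independent of $L$. By Lemma \ref{lem:energy}, the energy stays above $\varsigma$ with probability $1-o(1)$. So \eqref{maxi} bounds the probability of moving further than $1/(2L)$ by $C\sqrt{h_1}+o(1)$.

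While $S^N(z)<2\varsigma$ we have $s\les1/\log N$. Then $Q<0$ outside an event whose probability is smaller than any power of $1/N$. Also $e^Q$ has bounded second moment. So the accepted step is within $O(N^{-2})$, in total variation, of the law proportional to
\[
e^{-\Psi}\,N\Big(\frac z{1+\sigma^2},\frac{\sigma^2}{1+\sigma^2}\C_N\Big).
\]
The same is true of the rescaled model step with $s=0$, $b=-z/(L(1+\sigma^2))$ and a fixed $e$. A unit vector with $\|e\|\le N^{-1/2}$ exists because $\E\|\xi\|^2\le1$. Freezing when the energy reaches $2\varsigma$ or the norm exceeds $3L$ gives a model chain again, and the same bound follows. Combining the two phases by the strong Markov property proves \eqref{half}.

Now restart each time the chain has moved by more than $1/L$. With probability $1-o(1)$, all steps are shorter than $1/L$. By \eqref{half} and Hoeffding's inequality, if $\|z_0\|\le2L/3$ and $m\le L^2/6$, then
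\[
\PP\Big(\max_{k\sigma^2\le mh_1/(4L^2)}\|z_k-z_0\|>2m/L\Big)\le e^{-m/8}+o(1).
\]
For (i), take $m=\lfloor L^2/6\rfloor$ with $L$ large. Then the chain stays in the ball of radius $L$ for a time $h_1/48$, except with probability $e^{-m/8}+o(1)$. Iterate with $L,\frac32L,\frac94L,\dots$. For (ii), take $L=h^{-1/2}$ and $m=\lceil h^{-1/4}\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Choose $\Lambda$ so that $w/\lambda\in\cB$. It does not depend on $N$, so (M2) holds for large $N$. Take $\theta_k=1-\sigma^2\bar\beta((k-1)\sigma^2)$. Then \eqref{bdef} reads
\[
b_k=\big(\bar\beta(k\sigma^2)-\beta(s_k)\big)z_k .
\]
Freeze when $\|z_k\|>R+1$, or $S^N(z_k)<\varsigma$, or $\|b_k\|>\Lambda^{-1/\eps}$. By \eqref{elip}, \eqref{cm} and the H\"older continuity of $\bar\beta$, this gives a model chain whose constants depend only on $R,K,\alpha,\ell$.

By Lemmas \ref{lem:energy} and \ref{lem:tight}(ii), the probability of freezing before step $n$ is at most $h^2+o(1)$. The two chains have the same $\theta_k$ and the same initial parameter. Apply \eqref{local} to each, and compare the two expansions by Lemma \ref{lem:J}(i).
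\end{proof}

\subsection{Analysis of Smooth Potentials}
\begin{proof}[Proof of Lemma \ref{lem:smooth}]
By Lemma \ref{lem:tight}(i) we may work in a ball. The gradient of $Q$ in $\xi$, for the inner product $\langle\cdot,\cdot\rangle$, is $\nabla_\xi Q=-\sigma(z'+\C_N\nabla\Psi(z'))$, where $z'=z+\sigma\xi$. Gaussian integration by parts gives
\[
\E[\xi f(Q)]=\E[f'(Q)\nabla_\xi Q],\qquad \E[\xi\otimes\xi\,f(Q)]=\C_N\E f(Q)+\E[f'(Q)\,\xi\otimes\nabla_\xi Q].
\]
By \eqref{QZ} and Lemma \ref{lem:coef}(i), $\E|f'(Q)-f'(Z)|\to0$ uniformly. Hence one step has conditional mean
\[
-\sigma^2\beta(s)(z+\C\nabla\Psi(z))+o(\sigma^2).
\]
Its conditional covariance is $\sigma^2\C+o(\sigma^2)$ in trace norm, and its fourth moment is $O(\sigma^4)$.

By the invariance principle for Hilbert space valued martingales \cite[Proposition 4.1]{MPS}, the martingale part converges weakly to $W$. Lemma \ref{lem:energy} allows us to replace $\beta(s)$ by $\bar\beta(t)$. Finally, the solution of \eqref{jump} is a Lipschitz function of the driving path, uniformly in the initial point.
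\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $\sT^0$ denote the transition operators for $\Psi=0$. For $t>0$, small $h$, and $w$ as in Lemma \ref{lem:block},
\begin{equation}\label{close}
\|\sT_{t,t+h}w-\sT^0_{t,t+h}w\|_\infty\le C_R\,\lambda h^{(1+\alpha)/2}.
\end{equation}
At points with $\|x\|\le2R+2$, this follows from Lemmas \ref{lem:block} and \ref{lem:smooth}, since $(x,\bar S(t))$ arises as in \eqref{init}. From other points, the linear process reaches the support of $\Psi$ within time $h$ with probability $O(h)$.

Let $H-1$ be the best constant in the asserted inequality. It is finite because the $u_t$ are bounded and Lipschitz, uniformly in $t$. Suppose $t+h\le T$. Apply \eqref{close} to $u_{t+h}^r$, defined in \eqref{infc}, with $r=h^{(1+\alpha)/2}$. This gives
\[
\|u_t-\sT^0_{t,t+h}u_{t+h}\|_\infty\les Hh^{\rho(1+\alpha)/2}.
\]
The kernel of $\sT^0_{t,t+h}$ is Gaussian, with covariance comparable to $h\C$. Conditioning on everything but the coordinate along $y$ and differentiating the one dimensional density, we see that $\sT^0_{t,t+h}u_{t+h}$ changes by $O(Hh^{(\rho-1)/2}|y|)$ under translation by $y$. With $h=A|y|^2$ and $A\ge1$,
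\[
|u_t(x+y)-u_t(x)|\le CH|y|^\rho\big(A^{(\rho-1)/2}+A^\rho|y|^{\rho\alpha}\big).
\]
Choose $A$ large and then $y_0$ small. The right side is then at most $H|y|^\rho/2$ for $|y|\le y_0$.

If $t+h>T$, then \eqref{close} applied to $F$ gives the bound $C_A|y|$. For $|y|>y_0$ we use $|u_t|\le1$. Altogether $H\le H/2+C$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}
We consider potentials $\Psi(x)=V(y)$, where $y=\langle x,\lambda_1\varphi_1\rangle$ is the first coordinate of $x$ divided by $\lambda_1$. Put
\[
G(S,r)=g(\ell\sqrt{2S},r),\qquad c_3(S)=\tfrac16\,\partial_r^3\log G(S,0).
\]
The function $G$ solves a heat equation whose initial datum is smooth for $r>-\ell^2$. So $G$ is smooth on $[0,\infty)\times(-\ell^2,\infty)$, and it is analytic for $S>0$. Let
\[
v(\vartheta)=\cos\vartheta+\sin2\vartheta,\qquad A=\sigma^{1/3}/10,\qquad I=3(e^{-2}-e^{-1/2})\ne0 .
\]

\begin{lemma}\label{lem:anom}
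Let $V_0$ be smooth and bounded, with bounded derivatives, and let $m\in\{0,1\}$. Assume \eqref{init} with $S_0<\infty$. For the potential $V_0(y)+mAv(y/\sigma)$, the coordinate $y$ of $x^{(N)}$ converges weakly to the solution of
\begin{equation}\label{anom}
dy=\big[m\,k(t)-D_\ell(S(t))(y+V_0'(y))\big]dt+\sqrt{\Gamma_\ell(S(t))}\,dB,
\end{equation}
where $B$ is a real Brownian motion and $k(t)=10^{-3}I\,\Gamma_\ell(S(t))\,c_3(S(t))$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
As $s\to\infty$, the function $r\mapsto g(s,sr)$ converges to $\Phi(-r)$ together with all derivatives. Moreover $(\log\Phi)'''(0)=\sqrt{2/\pi}\,(4/\pi-1)\ne0$. So $c_3$ is not identically zero, and by analyticity its zeros in $(0,\infty)$ are isolated.

The right side of \eqref{ode} vanishes only at $S=1$ \cite[Lemma 4.2]{KOS}. Hence $S(t)$ is strictly monotone, and $k$ does not vanish identically on $[0,T]$. For $V_0=0$, the solutions of \eqref{anom} with $m=0$ and $m=1$ are therefore Gaussian, with equal variances and with different means at some time $t_*\le T$. Their values of $\E\tanh y(t_*)$ differ by a number $2\Delta>0$.

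This gap persists when $\|V_0\|_\infty\le\eta$, however large $V_0'$ is. Put $\beta_t=D_\ell(S(t))/\Gamma_\ell(S(t))$, a $C^1$ function of $t$, and
\[
\tilde y(t)=\int_0^{y(t)}e^{2\beta_tV_0(r)}\,dr=y(t)(1+O(\eta)).
\]
In It\^o's formula for $\tilde y$, the terms containing $V_0'$ cancel, leaving
\[
d\tilde y=\big[mk-D_\ell\,\tilde y+O(\eta)(1+|\tilde y|)\big]dt+(1+O(\eta))\sqrt{\Gamma_\ell}\,dB .
\]
By Gronwall's lemma, $y(t_*)$ is within $O(\eta)$ in $L^2$ of its value for $V_0=0$. Fix $\eta$ so small that the gap is at least $\Delta$ for all smooth $V_0$ with $\|V_0\|_\infty\le\eta$.

Let $\mathcal V$ be the set of functions $V:\R\to[-\eta,\eta]$ with $\frac13$-H\"older seminorm at most $1$. It is complete in the uniform norm. Let $F_N(V)$ be the value of $\E\tanh y(t_*)$ for the interpolated chain in dimension $N$ with potential $V$. Each $F_N$ is continuous on $\mathcal V$, since it involves finitely many steps.

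Suppose that $F_N(V)$ converges for every $V\in\mathcal V$. Then the closed sets
\[
\mathcal V_n=\{V:\ |F_N(V)-F_{N'}(V)|\le\Delta/4\ \text{ for all }N,N'\ge n\}
\]
cover $\mathcal V$. By Baire's theorem, some $\mathcal V_n$ has nonempty interior. Mollifying and shrinking, we find in this interior a smooth $V_0$ with bounded derivatives, with $\|V_0\|_\infty<\eta$ and with seminorm less than $1$.

Put $V_N=V_0+Av(\cdot/\sigma)$. The added term has seminorm at most $2/5$. At distances below $\sqrt\sigma$ the H\"older quotients of $V_0$ tend to zero, and at larger distances those of the added term do. So $V_N\in\mathcal V$ for large $N$. Since $V_N\to V_0$ uniformly, $V_N\in\mathcal V_n$ for large $N$, and
\[
|F_N(V_N)-F_N(V_0)|\le\Delta/2+|F_n(V_N)-F_n(V_0)|=\Delta/2+o(1).
\]
By Lemma \ref{lem:anom}, the left side has a limit that is at least $\Delta$. This is a contradiction. So $F_N(V)$ fails to converge for some $V\in\mathcal V$, and $\Psi=V+\eta$ has the required properties.
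\end{proof}

\subsection{Analysis of the Anomalous Drift}
\begin{proof}[Proof of Lemma \ref{lem:anom}]
We treat $m=1$; for $m=0$ set $A=0$ below. The potentials are globally $\frac13$-H\"older, uniformly in $N$. So Lemma \ref{lem:energy} and Step 4 of the proof of Theorem \ref{thm1} show that $S_k=S^N(x_k)$ follows \eqref{ode}, locally uniformly in probability. We stop the chain when $y$ or $S_k$ leaves a bounded set.

Let $\xi_1$ be the first coordinate of the proposal noise, and put $\vartheta=y/\sigma$ and $U=y^2/2+V_0$. For a function $w$ on the circle, write $\delta w=w(\vartheta+\xi_1)-w(\vartheta)$. For $|\xi_1|\le\log N$, the acceptance probability given $\xi_1$ is
\begin{equation}\label{acc1}
G\big(S_k,\ U(y+\sigma\xi_1)-U(y)+A\,\delta v\big)+O(\sigma^2).
\end{equation}
Indeed, the other coordinates have energy $S_k+O(\sigma^2)$. Their contribution to $|\xi|^2/N$ is $1$ plus a variable whose mean and variance are $O(\sigma^2)$. Up to a term of order $\sigma^2$, this variable is independent of the radial component of the noise. So \eqref{acc1} follows from Taylor's formula for $G$. Larger values of $|\xi_1|$ are negligible.

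We look for a constant $\mu$ and a continuous periodic function $w$ of mean zero such that
\begin{equation}\label{cell}
\E\big[G(S,A\,\delta v)(\xi_1+\delta w)\big]=\mu\qquad\text{for all }\vartheta .
\end{equation}
At $A=0$, the map $(w,\mu)\mapsto G(S,0)\E\,\delta w-\mu$ is an isomorphism onto the continuous periodic functions. So for small $A$ there is a unique solution. It is smooth in $(S,A)$ and vanishes at $A=0$. In particular $w$ and $\partial_Sw$ are $O(A)$.

Write $G(S,r)=\exp\big(G_{\rm ev}(r)-\beta r\big)\,(1+c_3r^3+O(r^5))$, where $G_{\rm ev}$ is the even part of $\log G(S,\cdot)$. The weight
\[
e^{-2\beta Av(\vartheta)}\exp\big(G_{\rm ev}(A\,\delta v)-\beta A\,\delta v\big)
\]
is invariant under $(\vartheta,\xi_1)\mapsto(\vartheta+\xi_1,-\xi_1)$, whereas $\xi_1+\delta w$ changes sign. Multiply \eqref{cell} by $e^{-2\beta Av(\vartheta)}$ and average over $\vartheta$. The part without $c_3r^3+O(r^5)$ cancels, and we find
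\[
\mu=G(S,0)\,c_3(S)\,A^3\,\frac1{2\pi}\int_0^{2\pi}\E[\xi_1(\delta v)^3]\,d\vartheta+O(A^4).
\]
The average of $(\delta v)^3$ over $\vartheta$ is $\frac32\sin2\xi_1-3\sin\xi_1$, and $\E[\xi_1\sin j\xi_1]=je^{-j^2/2}$. Hence $\mu=G(S,0)c_3IA^3+O(A^4)$.

Consider $\tilde y_k=y_k+\sigma w(y_k/\sigma;S_k)$, which is uniformly close to $y_k$. The change of $S_k$ contributes $O(A\sigma^3)$ to its increment. By \eqref{acc1} and \eqref{cell}, the increment has conditional mean
\[
\sigma\mu-\sigma^2\beta G(S_k,0)U'(y_k)+o(\sigma^2).
\]
Its conditional variance is $\sigma^2G(S_k,0)+o(\sigma^2)$, and its fourth moment is $O(\sigma^4)$. Now $N\sigma^2G(S,0)=\Gamma_\ell(S)$ and $\sigma A^3=10^{-3}\sigma^2$, so these are the coefficients of \eqref{anom}. That equation has Lipschitz coefficients, and the diffusion approximation theorem \cite[Theorem 7.4.1]{EK} completes the proof.
\end{proof}

\section*{Appendix A}
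\begin{proof}[Proof of Lemma \ref{lem:coef}]
The lower bound for $g$ comes from the event $\{\zeta\le0\}$. On $[-\ell^2/2,\ell^2/2]$, the density $p_Z$ of $Z$ and its derivatives are bounded uniformly in $s$. Since $f''=f'-\delta_0$, the first three $y$-derivatives of $g$ are bounded there too. This proves (i); for $|y|>\ell^2/2$ the last bound is trivial.

We have $\beta g(s,0)=\E[e^Z;Z<0]$ and $2c_2g(s,0)=\beta g(s,0)-p_Z(0)$. These functions and $g(s,0)$ are smooth on $[0,\infty)$, with $s$-derivatives $O(1/s)$ at infinity. So $\beta$ and $c_2$ are bounded and Lipschitz. The mean $-s\beta$ of $\nu_s$ is bounded, because $\nu_s$ has bounded density relative to the Gaussian.

The Lebesgue density $q_s$ of $\nu_s$ is proportional to $\exp(-\zeta^2/2-(\ell^2+s\zeta)_+)$. Its mode lies in $[-\ell,0]$, and $|\partial_s\log q_s|\les1+|\zeta|$. By strong log-concavity, $q_s(\zeta\pm t)\le q_s(\zeta)e^{-t^2/2}$ on the side of $\zeta$ away from the mode. So the $s$-derivative of the distribution function at $\zeta$ is $O((1+|\zeta|)q_s(\zeta))$. Consequently the quantiles move with speed $O(1+|\zeta|)$. This gives the bound on $\zeta-\zeta'$, and shows that $s\beta$ is Lipschitz. Finally, $\chi$ is the indicator of an upper quantile event of probability $\beta$, so $\PP(\chi\ne\chi')=|\beta-\beta'|$.
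\end{proof}

\section*{Appendix B}
Let $\cN=-\Delta+\omega\cdot\nabla$ be the Ornstein--Uhlenbeck operator. We use the following standard facts, whose constants do not depend on the dimension. Meyer's inequalities \cite[Section 1.5]{Nu} state that $\|\nabla w\|_4\asymp\|\cN^{1/2}w\|_4$ and $\|\nabla^2w\|_4\les\|\cN w\|_4$, with the Hilbert--Schmidt norm on $\nabla^2w$. Analyticity \cite{St} and the spectral gap give, for centred $w$ and $r\ge0$,
\[
\|\cN^re^{-\tau\cN}w\|_4\le C_r\,\tau^{-r}e^{-\tau/4}\|w\|_4 .
\]
We apply these for each value of $\mathcal E$ and then integrate.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Normalise $[v]=1$ and subtract $\bar v$, so that $\|v\|_4\les1$. Put $U_{j,k}=(t_j/t_k)^{\cN/2}$, where $U_{0,k}$ is the Gaussian mean, and $U_k=U_{k-1,k}=e^{-\tau_k\cN}$. For $k\ge2$ we have $\tau_k\asymp1/k$ and $|\tau_{k+1}-\tau_k|\les k^{-2}$. The pair $(\omega_j,\omega_k)$ is exchangeable, and conditional expectation in either direction is $U_{j,k}$.

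Let $v_k=U_{k,n}v$ and $q_k=\min(k,n-k)$. The facts above give, for $1\le k<n$ and $r\in\{\frac12,1,\frac32\}$,
\begin{equation}\tag{B.1}\label{B1}
\|\cN^rv_k\|_4\les(q_k/n)^\eps\,(k/q_k)^r .
\end{equation}
In particular $\sum_{2\le k<n}\tau_k\|\cN v_k\|_4\les1$. In all sums below, the terms $k=1$ and $k=n$ are bounded by H\"older's inequality, and we omit them. Since $\E[\phi_k^\circ v]=\E[\phi_k\,(I-U_k^2)v_k]$, the bound on $\cL$ follows.

\emph{Step 1: reduction.} Normalise $\|\phi\|_{(a_1)}=\|\psi\|_{(a_2)}=1$, and define
\[
T_k(G,\psi)=\E\big[G(\omega_{k-1})\psi(\omega_k)\big(v_k(\omega_k)-v_{k-1}(\omega_{k-1})\big)\big].
\]
Let $F_k$ be the conditional expectation of $\sum_{j\le k}\phi_j^\circ$ given $(\mathcal E,\omega_k)$. Then $F_0=0$ and
\[
F_k=U_kF_{k-1}+(I-U_k)H_k,\qquad H_k=(I+U_k)\phi_k .
\]
By the Markov property,
\[
\cQ_i(\phi,\psi;v)=\sum_kT_k(\phi_k,\psi_k)+\sum_kT_k(G_k,\psi_k),
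\]
where $G_k=\phi_{k-1}-\phi_k$ for $i=1$ and $G_k=F_{k-1}-H_k$ for $i=2$.

Replace $v_{k-1}=U_kv_k$ by $v_k$ in $T_k(\phi_k,\psi_k)+T_k(\psi_k,\phi_k)$. The result vanishes by exchangeability, and the replacement costs $O(\tau_k\|\cN v_k\|_4)$. So it suffices to bound $\sum_kT_k(G_k,\psi_k)$. The corresponding sum with $\phi$ and $\psi$ exchanged is treated in the same way.

\emph{Step 2: linearisation.} Write $\omega_{k-1}=\omega_k\cos\vartheta+\eta\sin\vartheta$, where $\cos\vartheta=e^{-\tau_k}$ and $\eta$ is an independent standard Gaussian. Along the rotation $\omega(t)=\omega_k\cos t+\eta\sin t$,
\[
\frac{d^2}{dt^2}v_k(\omega(t))=\big(\nabla^2v_k[\dot\omega,\dot\omega]-\Delta v_k\big)-\cN v_k .
\]
Since $\dot\omega(t)$ is a standard Gaussian independent of $\omega(t)$, the right side has $L^4$ norm $O(\|\cN v_k\|_4)$. Hence
\[
v_k(\omega_k)-v_{k-1}(\omega_{k-1})=-\vartheta\,\eta\cdot\nabla v_k(\omega_k)+O_{L^4}(\tau_k\|\cN v_k\|_4).
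\]
Moreover $\E[G(\omega_{k-1})\eta\mid\mathcal E,\omega_k]=\tan\vartheta\,\nabla U_kG(\omega_k)$, and $\vartheta\tan\vartheta=2\tau_k+O(\tau_k^2)$. Provided that $\max_k\|G_k\|_2\les1$, we obtain
\begin{equation}\tag{B.2}\label{B2}
\sum_kT_k(G_k,\psi_k)=-2\sum_k\E\big[\tau_k\nabla U_kG_k\cdot\psi_k\nabla v_k\big]+O(1).
\end{equation}

\emph{Step 3: cancellation.} We show that $\|G_k\|_2\les1$ and that, for every interval $I\subset[m,2m)$ with $m\ge2$,
\begin{equation}\tag{B.3}\label{B3}
\Big\|\sum_{k\in I}\tau_k\nabla U_kG_k\Big\|_2\les(|I|/m)^{1/2+a_1}.
\end{equation}
Recall that $\|\nabla w\|_2=\|\cN^{1/2}w\|_2$. On $[m,2m)$, the operators $\tau_k\cN^{1/2}U_k$ have norm and total variation $O(m^{-1/2})$ on $L^2$. For $i=1$, summation by parts therefore gives the bound $m^{-1/2}(|I|/m)^{a_1}$, which implies \eqref{B3}.

Let $i=2$. For $j\ge k/2$ we have $\|U_j-U_k\|_{L^2\to L^2}\les(k-j)/k$. Hence $\|H_j-H_k\|_2\les((k-j)/k)^{a_1}$ for all $j<k$. Solving the recursion for $F$ gives
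\[
G_k=\sum_{j<k}(U_{j,k-1}-U_{j-1,k-1})(H_j-H_k)-U_{0,k-1}H_k .
\]
Let $\Pi_\lambda$ be the spectral projection on $\{\cN\ge\lambda\}$, where $1\le\lambda\le k$. On the eigenspace $\{\cN=\mu\}$, the $j$th operator in the sum multiplies by $(t_j^{\mu/2}-t_{j-1}^{\mu/2})/t_{k-1}^{\mu/2}$. Treating $j<k/2$ and $j\ge k/2$ separately, we see that for $\mu\ge\lambda$ this is at most
\[
C\big((k-j)^{-1}+(jk)^{-1/2}\big)e^{-c\lambda(k-j)/k}.
\]
For $\mu=0$ it vanishes. Summing over $j$ gives $\|G_k\|_2\les1$ and
\begin{equation}\tag{B.4}\label{B4}
\|\Pi_\lambda G_k\|_2\les\lambda^{-a_1}.
\end{equation}

Take $\lambda=m/|I|$. Summing \eqref{B4} over dyadic spectral blocks gives $\|\cN^{1/2}(I-\Pi_\lambda)G_k\|_2\les\lambda^{1/2-a_1}$. So the low modes contribute $O(\lambda^{-1/2-a_1})$ to \eqref{B3}.

For the high modes, use $(I-U_k)G_k=F_{k-1}-F_k$ to write
\[
\tau_k\cN^{1/2}U_k\Pi_\lambda G_k=\cN^{-1/2}\,\frac{\tau_k\cN}{e^{\tau_k\cN}-1}\,\Pi_\lambda(F_{k-1}-F_k).
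\]
The middle factor has bounded norm and bounded total variation on $[m,2m)$. Since $F_{k-1}=G_k+H_k$ and $F_k=U_kG_k+H_k$, \eqref{B4} shows that $\Pi_\lambda F$ oscillates by $O(\lambda^{-a_1})$ over $I$. Summation by parts gives $O(\lambda^{-1/2-a_1})$ again. This proves \eqref{B3}.

\emph{Step 4: summation.} Split $\{2,\dots,n-1\}$ into intervals $I\subset[m,2m)$ on which $q_k\asymp q$ and $|I|\le q$, with boundedly many intervals for each dyadic $q$. On such an interval put $f_k=\psi_k\nabla v_k$ and $W=(q/n)^\eps(m/q)^{1/2}$. By \eqref{B1} with $r=\frac12$ and $r=\frac32$,
\[
\|f_k\|_2\les W,\qquad \|f_k-f_j\|_2\les W(|k-j|/q)^{a_2}.
\]
Approximate $f$ by step functions on successive bisections of $I$, as in Young's integration theorem. By \eqref{B3}, the contribution of $I$ to \eqref{B2} is at most a constant times
\[
\sum_{l\le q,\ l\text{ dyadic}}\frac ql\Big(\frac lm\Big)^{1/2+a_1}W\Big(\frac lq\Big)^{a_2}\les\Big(\frac qm\Big)^{1/2+a_1}W\les\Big(\frac qn\Big)^\eps .
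\]
Here we used $a_1+a_2>1/2$. Summing over dyadic $q\le n$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{CC} G. Cannizzaro and K. Chouk, Multidimensional SDEs with singular drift and universal construction of the polymer measure with white noise potential, \emph{Ann. Probab.} 46 (2018).
\bibitem{CRR} O. F. Christensen, G. O. Roberts and J. S. Rosenthal, Scaling limits for the transient phase of local Metropolis--Hastings algorithms, \emph{J. R. Stat. Soc. Ser. B} 67 (2005).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008).
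\bibitem{DD} F. Delarue and R. Diel, Rough paths and 1d SDE with a time dependent distributional drift: application to polymers, \emph{Probab. Theory Related Fields} 165 (2016).
\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000).
\bibitem{DLMR} A. Durmus, S. Le Corff, E. Moulines and G. O. Roberts, Optimal scaling of the random walk Metropolis algorithm under $L^p$ mean differentiability, \emph{J. Appl. Probab.} 54 (2017).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{FIR} F. Flandoli, E. Issoglio and F. Russo, Multidimensional stochastic differential equations with distributional drift, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{Gu} M. Gubinelli, Controlling rough paths, \emph{J. Funct. Anal.} 216 (2004).
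\bibitem{JLM} B. Jourdain, T. Leli\`evre and B. Miasojedow, Optimal scaling for the transient phase of the random walk Metropolis algorithm: the mean-field limit, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{KOS} J. Kuntz, M. Ottobre and A. M. Stuart, Diffusion limit for the random walk Metropolis algorithm out of stationarity, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 1599--1648. Hypotheses and numbering are quoted from arXiv:1405.4896.
\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986).
\bibitem{MPS} J. C. Mattingly, N. S. Pillai and A. M. Stuart, Diffusion limits of the random walk Metropolis algorithm in high dimensions, \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{PS} P. Plech\'a\v{c} and G. Simpson, Sampling from rough energy landscapes, arXiv:1903.09998.
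\bibitem{RGG} G. O. Roberts, A. Gelman and W. R. Gilks, Weak convergence and optimal scaling of random walk Metropolis algorithms, \emph{Ann. Appl. Probab.} 7 (1997).
\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
\bibitem{VK} J. Vogrinc and W. S. Kendall, Counterexamples for optimal scaling of Metropolis--Hastings chains with rough target densities, \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{ZBK} G. Zanella, M. B\'edard and W. S. Kendall, A Dirichlet form approach to MCMC optimal scaling, \emph{Stochastic Process. Appl.} 127 (2017).
\end{thebibliography}

\end{document}
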